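\documentclass[12pt, leqno]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ren}{{\RR^N}}
\newcommand{\ve}{\varepsilon}
\newcommand{\qed}{\hfill$\square$\par\medskip}

\begin{document}

\title{\textbf{A Barrier Proof of the Mesa Limit for the\\[6pt]
Fractional Porous Medium Equation}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of V\'azquez's theorem on the limit $m\to\infty$ of the
Barenblatt solutions of
$$
u_t+(-\Delta)^s(u^m)=0,\qquad x\in\ren,\ t>0,\quad 0<s<1 .
$$
The profiles $F_m$ tend to a mesa with a tail of order $|x|^{-N-2s}$, the functions
$mF_m^m$ tend to a multiple of $(R^2-|x|^2)_+^s$, and the limit solves a fractional
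obstacle problem. The proof rests on comparing $mF_m^m$ with the torsion functions of
concentric balls. It is the same for all $N$ and $s$, and it uses neither estimates of
Riesz potentials nor the theory of the obstacle problem. It also yields uniform
convergence in the whole space.
\end{abstract}

\section{The mesa limit of the fractional Barenblatt solutions}

We consider the fractional porous medium equation (FPME) with a point source,
\begin{equation}\label{fpme}
u_t+(-\Delta)^s(u^m)=0\quad\mbox{in }\ren\times(0,\infty),\qquad u(x,0)=M\delta(x),
\end{equation}
where $N\ge1$, $0<s<1$ and $M>0$ are fixed and $m>1$ is large. The theory for integrable
data is found in \cite{PQRV}. Problem \eqref{fpme} was solved in \cite{VBar}. Its
solution, called the fundamental or Barenblatt solution, has the form
\begin{equation}\label{selfsim}
U_m(x,t)=t^{-\alpha}F_m(xt^{-\beta}),\qquad
\beta=\frac1{N(m-1)+2s},\quad \alpha=N\beta ,
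\end{equation}
and the profile $F_m$ is in general not explicit.

For the standard porous medium equation (PME), $s=1$, letting $m\to\infty$ flattens the
part of the data above the level $1$ into a plateau. This is the mesa problem
\cite{CF,EHKO}. A point mass turns into the characteristic function of a ball, and the
same happens for the time-fractional PME \cite{GPV}. V\'azquez \cite{VMesa} discovered
that for $s<1$ the plateau is surrounded by a tail, and he identified the limit with the
help of the function
$$
G_m=m\,F_m^m .
$$
The following statement collects his result \cite[Sections 4 and 5]{VMesa}, with stronger
modes of convergence. (We use the numbering of the arXiv version of March 2014.) Put
\begin{equation}\label{consts}
r_0=(M/\omega_N)^{1/N},\qquad
\kappa=\frac{\Gamma(N/2)}{4^s\,\Gamma(1+s)\,\Gamma(N/2+s)} .
\end{equation}

\begin{thm}\label{main}
There is a radius $R\in(0,r_0)$ such that the following holds as $m\to\infty$.

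\smallskip
\noindent{\rm (a)} $G_m\to G_\infty=\kappa\,(R^2-|x|^2)_+^s$ in $L^p(\ren)$ for
$1\le p\le\infty$, and in $C^\gamma(\ren)$ for $0<\gamma<s$.

\smallskip
\noindent{\rm (b)} $F_m\to F_\infty$ in $L^p(\ren)$ for $1\le p\le\infty$. The limit is
a radial function of mass $M$ in $C^{1-s}(\ren)$. It equals $1$ for $|x|\le R$, it is
positive and strictly decreasing for $|x|\ge R$, and $|x|^{N+2s}F_\infty(x)$ has a
positive finite limit as $|x|\to\infty$.

\smallskip
\noindent{\rm (c)} For $A\in\RR$ let
$$
P_\infty(x)=A-\frac1N\int_0^{|x|}rF_\infty(r)\,dr,\qquad \Phi(x)=A-\frac{|x|^2}{2N}.
$$
Then $\nabla P_\infty\in C^{1-s}(\ren)$, $(-\Delta)^{1-s}P_\infty=G_\infty$, and
$P_\infty$ solves the obstacle problem
\begin{equation}\label{obst}
P\ge\Phi,\qquad (-\Delta)^{1-s}P\ge0,\qquad (-\Delta)^{1-s}P=0\ \mbox{ in }\{P>\Phi\},
\end{equation}
with contact set $\overline{B_R}$. If $N+2s>2$ and
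$A=\frac1N\int_0^\infty rF_\infty(r)\,dr$, then $P_\infty$ is the only continuous
solution of \eqref{obst} that vanishes at infinity.
\end{thm}

Since $\alpha,\beta\to0$ and $m\alpha\to1$, it follows that $U_m(x,t)\to F_\infty(x)$ and
$mU_m^m(x,t)\to G_\infty(x)/t$, uniformly for $x\in\ren$ and $t$ in compact subsets of
$(0,\infty)$. When $N=1$ and $s\le1/2$, the tail in (b) makes $P_\infty$ unbounded below,
so no choice of $A$ makes it vanish at infinity. Proposition \ref{ident} characterizes
the limit in all cases.

The proof in \cite{VMesa}, which is the only one we know of, integrates the profile
equation and estimates Riesz potentials. For $N\ge2$ this gives the singular bound
$G_m\le C|x|^{2s-N}$, and convergence of $G_m$ in $L^p$ for $p<N/(N-2s)$. Dimension one
needs another argument, split according to the sign of $s-1/2$. The uniqueness and the
continuity of the limit are then drawn from the theory of the fractional obstacle problem
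\cite{CSS,Sil}. Finally, the formula for $G_\infty$ comes from the self-similar solutions
of another nonlocal equation \cite{CV,BIK}.

We replace these steps by one observation. Because $F_m$ is radially non-increasing, the
profile equation bounds $(-\Delta)^sG_m$ from above by a constant. The maximum principle
in an arbitrary ball $B_r$ then gives
$$
0\le G_m(x)-G_m(r)\le m\alpha\,F_m(0)\,\kappa\,(r^2-|x|^2)^s,\qquad |x|\le r .
$$
One choice of $r$ bounds $G_m$, and letting $r$ vary gives equicontinuity. Any limit $G$
is therefore continuous. It solves $(-\Delta)^sG=1$ in the ball where it is positive, so
the maximum principle identifies it. The obstacle problem comes out at the end as a
consequence.

The function $G_m$, the bound \eqref{crude}, and the use of monotonicity for compactness
and of a cutoff for the tails are ideas of \cite{VMesa}. The torsion function is a
standard barrier in the linear theory, see \cite{RS}. Reading off a Dirichlet problem on
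the positivity set of the limit is the usual complementarity argument for Hele-Shaw
limits, see \cite{PQV}. Apart from textbook material, the proof uses two published
results, both stated in Section \ref{sec.review}: the existence theorem for $F_m$ and
Getoor's identity. No result of \cite{VMesa} is assumed.

\medskip

\noindent{\sc Notations.} $B_r$ is the open ball of radius $r$ about the origin, and
$\omega_N=|B_1|$. We write $f(x)=f(|x|)$ for radial functions. The operator
$L=(-\Delta)^s$ has symbol $|\xi|^{2s}$, that is,
\begin{equation}\label{defL}
Lv(x)=\frac{c_{N,s}}2\int_\ren\frac{2v(x)-v(x+z)-v(x-z)}{|z|^{N+2s}}\,dz,
\qquad c_{N,s}>0 .
\end{equation}
If $v(x)(1+|x|)^{-N-2s}$ is integrable, $Lv$ is the distribution
$\phi\mapsto\int v\,L\phi$, $\phi\in C_c^\infty(\ren)$. Equations and inequalities
involving $L$ or $(-\Delta)^{1-s}$ are meant in this sense. Constants $C$ depend only on
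$N$, $s$ and $M$, unless we say otherwise.

\section{The standard PME as a guide}

This section is only motivation. For $s=1$ the profiles are explicit, and one finds
$F_\infty=\chi_{B_{r_0}}$ and $G_\infty=(r_0^2-|x|^2)_+/2N$, see
\cite[Section 2]{VMesa}. Thus $G_\infty$ is the torsion function of the plateau: it solves
$-\Delta G=1$ there and vanishes outside. Moreover, $F_\infty(r)$ is the mean value of the
measure $-\Delta G_\infty$ over $B_r$. This measure has total mass zero, and its negative
part lies on the sphere $|x|=r_0$. Hence the mean value drops from $1$ to $0$ at $r=r_0$.

We shall see that both descriptions remain true for $s<1$. The negative part of
$LG_\infty$ is then spread over the whole exterior of the plateau, and this produces the
tail.

\section{Review of the profiles and of two linear tools}\label{sec.review}

\subsection{The profile equation}

By \cite[Theorem 1.1]{VBar}, problem \eqref{fpme} has a unique nonnegative continuous
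weak solution, and it has the form \eqref{selfsim}. The profile $F_m$ is bounded,
continuous, positive, radial and non-increasing, with integral $M$. Insert
\eqref{selfsim} in the weak formulation $\frac d{dt}\int U_m\phi=-\int U_m^m\,L\phi$ and
take $t=1$. With $a_m=m\alpha$, we get
\begin{equation}\label{prof}
\int G_m\,L\phi\,dx=-\frac{a_m}N\int F_m\;x\cdot\nabla\phi\,dx
\qquad\mbox{for all }\phi\in C_c^\infty(\ren),
\end{equation}
that is, $LG_m=\frac{a_m}N\nabla\cdot(xF_m)$. Note that $a_m\to1$, and that
$1/2\le a_m\le2$ for $m\ge2$.

Monotonicity has two immediate consequences. First, $\omega_Nr^NF_m(r)\le M$. Since
$m\le2^{Nm}$, this gives
\begin{equation}\label{crude}
G_m(r)\le m\,(r_0/r)^{Nm}\le(2r_0/r)^{Nm}.
\end{equation}
Second, $x\cdot\nabla F_m\le0$ as a distribution, because $F_m(\lambda x)$ is
non-increasing in $\lambda>0$. As $\nabla\cdot(xF_m)=NF_m+x\cdot\nabla F_m$, we obtain
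\begin{equation}\label{sub}
LG_m\le a_mF_m\le a_mF_m(0)\qquad\mbox{in }\ren .
\end{equation}
In the original variables the first inequality reads
$\partial_tU_m\ge-\alpha U_m/t$, an estimate of B\'enilan--Crandall type \cite{BC}.

\subsection{The maximum principle}

The next lemma is well known, cf.\ \cite{Sil}. We include the proof.

\begin{lem}\label{mp}
Let $0<\sigma<1$, and let $w$ be continuous in $\ren$ with a finite limit $\ell\le0$ at
infinity. If $(-\Delta)^\sigma w\le0$ in the open set $\{w>0\}$, then $w\le0$.
\end{lem}

\noindent{\sl Proof.} Suppose that $\sup w=4\delta>0$. By uniform continuity there is
$\ve>0$ such that $|w(x)-w(y)|\le\delta$ for $|x-y|\le\ve$. Let $v=w*\eta$, where
$0\le\eta\in C_c^\infty(B_\ve)$ has integral $1$. Then $|v-w|\le\delta$ and $v\to\ell$ at
infinity. So $v$ is not constant, and it attains its maximum at a point $x_0$ with
$v(x_0)\ge3\delta$. The integral formula gives $(-\Delta)^\sigma v(x_0)>0$. On the other
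hand, $w(x)\ge\delta$ for $|x-x_0|\le\ve$. We may thus test the hypothesis with
$\eta(x_0-\cdot)$, and this gives $(-\Delta)^\sigma v(x_0)\le0$, a contradiction. \qed

\subsection{The torsion function}

Let $T_r(x)=\kappa\,(r^2-|x|^2)_+^s$, with $\kappa$ as in \eqref{consts}, and let
$T=T_1$. Getoor's identity \cite[Theorem 5.2]{Get}, see also \cite[Corollary 4.2]{BIK},
states that $LT=1$ in $B_1$. By scaling, $LT_r(x)=(LT)(x/r)$, and so
\begin{equation}\label{getoor}
LT_r=1\qquad\mbox{in }B_r .
\end{equation}
The mean values of $LT$ over concentric balls will be the limit profile.

\begin{lem}\label{shape}
The distribution $q=LT$ is an integrable radial function. The function
$$
\Psi(r)=\frac1{\omega_Nr^N}\int_{B_r}q\,dx
$$
equals $1$ for $r\le1$, and it is positive and strictly decreasing for $r\ge1$. It belongs
to $C^{1-s}$, and $r^{N+2s}\Psi(r)$ has a positive finite limit as $r\to\infty$. Moreover,
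\begin{equation}\label{divpsi}
\tfrac1N\,\nabla\cdot\big(x\,\Psi(|x|)\big)=q\qquad\mbox{in }\ren .
\end{equation}
\end{lem}

\noindent{\sl Proof.} (i) Let $q(x)$ be the integral \eqref{defL} for $v=T$. For $|x|>1$
it reduces to
\begin{equation}\label{qout}
q(x)=-c_{N,s}\int_{B_1}\frac{T(y)}{|x-y|^{N+2s}}\,dy<0,
\end{equation}
so that $q(x)\sim-c\,|x|^{-N-2s}$ at infinity, with $c>0$. Now let $|x|\le2$ and
$d=\big|1-|x|\big|>0$. The second difference of $T$ in \eqref{defL} is bounded by
$C|z|^s$ for all $z$, and by $Cd^{\,s-2}|z|^2$ for $|z|\le d/2$. Hence the integral of the
absolute value of the integrand is at most $Cd^{-s}$. The integrand is therefore
integrable in $(x,z)$ over $\ren\times\ren$. By Fubini's theorem, $q\in L^1(\ren)$,
$\int q=0$, and $q$ is the distribution $LT$.

(ii) By \eqref{getoor}, $\Psi=1$ for $r\le1$. Since $\int q=0$,
\begin{equation}\label{psiout}
\Psi(r)=\frac1{\omega_Nr^N}\int_{|x|>r}|q|\,dx\qquad\mbox{for }r\ge1 .
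\end{equation}
This gives the positivity, the strict monotonicity and the behaviour at infinity. By its
definition, $\Psi$ is locally absolutely continuous and $r\Psi'=N(q-\Psi)$, which is
\eqref{divpsi}. It follows that $|\Psi'|\le C(r-1)^{-s}$ on $(1,2)$, while $r\Psi'$ is
bounded on $[2,\infty)$. Hence $\Psi\in C^{1-s}$. \qed

We can now define the objects of Theorem \ref{main}:
\begin{equation}\label{cand}
R^N=\frac M{\int_\ren\Psi(|x|)\,dx},\qquad F_\infty(x)=\Psi(|x|/R),\qquad G_\infty=T_R .
\end{equation}
We have $R<r_0$ because $\int\Psi>\omega_N$. By Lemma \ref{shape}, $F_\infty$ has all the
properties listed in (b), and
\begin{equation}\label{limeq}
LG_\infty=\tfrac1N\,\nabla\cdot(xF_\infty).
\end{equation}

\section{Passage to the limit}\label{sec.limit}

\subsection{The barrier and the uniform estimates}

\begin{lem}\label{key}
For all $m>1$, $r>0$ and $|x|\le r$,
\begin{equation}\label{barrier}
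0\le G_m(x)-G_m(r)\le a_mF_m(0)\,T_r(x).
\end{equation}
\end{lem}

\noindent{\sl Proof.} The first inequality is monotonicity. The function
$w=G_m-G_m(r)-a_mF_m(0)\,T_r$ is continuous, is nonpositive outside $B_r$, and tends to
$-G_m(r)$ at infinity. By \eqref{sub} and \eqref{getoor}, $Lw\le0$ in $B_r$. Lemma
\ref{mp} gives $w\le0$. \qed

\begin{lem}\label{bounds}
For all large $m$ and all $x,y\in\ren$ we have $F_m(x)\le1$ and
\begin{align}
G_m(x)&\le C\min\big\{1,\,(2r_0/|x|)^{Nm}\big\},\label{b1}\\
|G_m(x)-G_m(y)|&\le C\,(|x|+|y|)^s\,|x-y|^s,\label{b2}\\
F_m(x)&\le C\,(1+|x|)^{-N-2s}.\label{b3}
\end{align}
\end{lem}

\noindent{\sl Proof.} (i) Let $m\ge2$, and take $x=0$, $r=2r_0$ in \eqref{barrier}. Since
$G_m(2r_0)\le1$ by \eqref{crude},
$$
m\,F_m(0)^m\le1+C_0\,F_m(0),\qquad C_0=2\kappa\,(2r_0)^{2s}.
$$
If $F_m(0)\ge1$, division by $F_m(0)$ gives $m\le1+C_0$. So for $m>1+C_0$ we have
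$F_m(0)<1$, and then $G_m(0)\le1+C_0$. Together with \eqref{crude} this proves \eqref{b1}.
For \eqref{b2}, assume $|x|\le|y|$ and take $r=|y|$ in \eqref{barrier}.

(ii) Fix a radial non-increasing $\zeta\in C_c^\infty(B_1)$ with integral $1$, and put
$\phi(x)=\zeta(x/r)$ in \eqref{prof}. The function $-x\cdot\nabla\phi$ is nonnegative, is
supported in $B_r$, and has integral $Nr^N$. Therefore
$$
a_m\,r^NF_m(r)\le\int G_m\,L\phi\,dx\le r^{-2s}\,\|L\zeta\|_\infty\|G_m\|_1 .
$$
By \eqref{b1}, $\|G_m\|_1\le C$. Since also $F_m\le1$, we obtain \eqref{b3}. \qed

\subsection{Identification of the limit}

\begin{prop}\label{ident}
Let $F$ be bounded and radial, with integral $M$. Let $G\ge0$ be continuous, radial,
non-increasing and compactly supported. Assume that
\begin{equation}\label{system}
LG=\tfrac1N\,\nabla\cdot(xF)\quad\mbox{in }\ren,\qquad F=1\quad\mbox{in }\{G>0\}.
\end{equation}
Then $G=G_\infty$, and $F=F_\infty$ almost everywhere.
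\end{prop}

\noindent{\sl Proof.} A bounded radial function $D$ with $\nabla\cdot(xD)=0$ vanishes
a.e., because $r^ND(r)$ is then constant. As $F\ne0$, this shows that $G\ne0$. So
$\{G>0\}=B_\rho$ for some $\rho\in(0,\infty)$.

By \eqref{system}, $LG=1$ in $B_\rho$. Lemma \ref{mp}, applied to $\pm(G-T_\rho)$, gives
$G=T_\rho$. By \eqref{system} and \eqref{divpsi}, the function $D=F-\Psi(|x|/\rho)$
satisfies $\nabla\cdot(xD)=0$, and hence it vanishes. Comparing masses, we get $\rho=R$.
\qed

\noindent{\sl Proof of Theorem \ref{main}, parts} (a) {\sl and} (b). (i) Take any sequence
$m\to\infty$. By Lemma \ref{bounds} and the theorems of Arzel\`a--Ascoli and Helly, along
a subsequence $G_m\to G$ uniformly and $F_m\to F$ pointwise. By \eqref{b3},
$F_m\to F$ in $L^1(\ren)$, so $F$ has integral $M$. By \eqref{b1}, $G$ has compact
support. Passing to the limit in \eqref{prof} gives the first condition in
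\eqref{system}. For the second, if $G(x)>0$ then
$$
F_m(x)=\big(G_m(x)/m\big)^{1/m}\to1 .
$$
Proposition \ref{ident} shows that the limit is $(F_\infty,G_\infty)$, whatever the
sequence. Hence $G_m\to G_\infty$ uniformly and $F_m\to F_\infty$ in $L^1(\ren)$ as
$m\to\infty$.

(ii) It remains to pass to the other norms. The functions $F_m$ are non-increasing and
bounded by $1$, and their limit is continuous, equals $1$ near the origin and vanishes at
infinity. So $F_m\to F_\infty$ uniformly, and hence in every $L^p$. Let
$D_m=G_m-G_\infty$. Uniform convergence and \eqref{b1} give
$$
\ve_{m,k}:=\sup_x\,(1+|x|)^k|D_m(x)|\to0\qquad\mbox{for every }k>0,
$$
so $D_m\to0$ in every $L^p$. If $|x|\le|y|$ and $|x-y|\le1$, then $|D_m(x)-D_m(y)|$ is
bounded both by $C(1+|x|)^s|x-y|^s$ and by $2\ve_{m,k}(1+|x|)^{-k}$. Take the geometric
mean with weights $\theta=\gamma/s$ and $1-\theta$, and choose $k=\gamma/(1-\theta)$. The
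result is $C\ve_{m,k}^{1-\theta}|x-y|^\gamma$, so $D_m\to0$ in $C^\gamma(\ren)$. \qed

\section{The obstacle problem. Explicit formulas}\label{sec.obst}

\noindent{\sl Proof of Theorem \ref{main}, part} (c). (i) We have
$\nabla P_\infty=-xF_\infty/N$. This belongs to $C^{1-s}(\ren)$ by Lemma \ref{shape} and
the bound on $r\Psi'$ in its proof. Also,
$$
P_\infty(x)-\Phi(x)=\frac1N\int_0^{|x|}r\,\big(1-F_\infty(r)\big)\,dr ,
$$
which is zero for $|x|\le R$ and positive for $|x|>R$.

(ii) Let $E$ be the radial fundamental solution of $(-\Delta)^{1-s}$. It is a multiple of
$|x|^{2-2s-N}$, or of $\log|x|$ if $N+2s=2$, and $|\xi|^2\widehat E=|\xi|^{2s}$. Thus
$Q=E*G_\infty$ satisfies $(-\Delta)^{1-s}Q=G_\infty$ and $-\Delta Q=LG_\infty$. By
\eqref{limeq}, also $-\Delta P_\infty=LG_\infty$. So $P_\infty-Q$ is radial and harmonic
in $\ren$, hence constant. Therefore $(-\Delta)^{1-s}P_\infty=G_\infty$, and
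\eqref{obst} follows from (i).

(iii) If $N+2s>2$, then $rF_\infty(r)$ is integrable, and the stated value of $A$ makes
$P_\infty$ vanish at infinity. Let $P_1$, $P_2$ be continuous solutions of \eqref{obst}
that vanish at infinity. Where $P_1>P_2$ we have $P_1>\Phi$, and so
$(-\Delta)^{1-s}(P_1-P_2)\le0$ there. Lemma \ref{mp} gives $P_1\le P_2$, and by symmetry
$P_1=P_2$. \qed

The proof of Theorem \ref{main} is now complete. As a complement we compute $F_\infty$ and
$R$. The computation is a special case of known hypergeometric formulas for the potentials
of $(1-|x|^2)_+^p$, see \cite{BIK,Hua,DKK}. Below, ${\rm B}$ is Euler's beta function and
$(a)_k=a(a+1)\cdots(a+k-1)$.

\begin{prop}\label{closed}
With $b=N/2+s$,
$$
F_\infty(x)=\frac1{{\rm B}(b,1-s)}\int_0^{\min\{1,\,R^2/|x|^2\}}t^{b-1}(1-t)^{-s}\,dt,
\qquad R^N=\frac{M\,\Gamma(b)}{\pi^{N/2}\,\Gamma(s)} .
$$
If $N+2s>2$, the constant in Theorem \ref{main}{\rm (c)} is $A=R^2/\big(2(N+2s-2)\big)$.
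\end{prop}

\noindent{\sl Proof.} Let $r=|x|>1$. The expansion of $|x-y|^{-2b}$ in homogeneous
polynomials of $y$ converges uniformly for $|y|\le1$. We have
$\Delta^k|x|^{-2b}=4^k(b)_k(1+s)_k\,r^{-2b-2k}$. So by Pizzetti's formula, the mean of
$|x-y|^{-2b}$ over the sphere $|y|=\tau\le1$ is
$$
\sum_{k\ge0}\frac{\tau^{2k}\,\Delta^k|x|^{-2b}}{4^k\,k!\,(N/2)_k}
=\sum_{k\ge0}\frac{(b)_k(1+s)_k}{k!\,(N/2)_k}\,\tau^{2k}\,r^{-2b-2k}.
$$
Moreover, $\int T|y|^{2k}dy=\|T\|_1\,(N/2)_k/(b+1)_k$. Hence \eqref{qout} and
\eqref{psiout} give, with positive constants $c$ and $c'$,
\begin{align*}
|q(r)|&=c\sum_{k\ge0}\frac{(1+s)_k}{k!}\,\frac{r^{-2b-2k}}{b+k},\\
\Psi(r)&=c'\sum_{k\ge0}\frac{(s)_k}{k!}\,\frac{r^{-2b-2k}}{b+k}
=c'\int_0^{1/r^2}t^{b-1}(1-t)^{-s}\,dt .
\end{align*}
Since $\Psi$ is continuous and $\Psi(1)=1$, we have $c'=1/{\rm B}(b,1-s)$. By Fubini's
theorem,
$$
\int_\ren\Psi\,dx=\omega_N\frac{{\rm B}(s,1-s)}{{\rm B}(b,1-s)}
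=\frac{\pi^{N/2}\,\Gamma(s)}{\Gamma(b)},
\qquad
\int_0^\infty r\Psi\,dr=\frac{{\rm B}(b-1,1-s)}{2\,{\rm B}(b,1-s)}=\frac N{4(b-1)},
$$
the latter for $b>1$. These give $R$ and $A$. \qed

\noindent{\bf Remark.} For $N=1$ and $s=1/2$ the formulas become $R=M/\pi$,
$G_\infty=(R^2-x^2)_+^{1/2}$ and $F_\infty=1-(1-R^2/x^2)_+^{1/2}$.

\section*{Comments and open problems}

\noindent - Sections 6 and 7 of \cite{VMesa} apply the limit of the Barenblatt solutions
to other initial data and to a counterexample on symmetrization. We have not revisited
those applications.

\medskip

\noindent - The argument of Section \ref{sec.limit} is by compactness and gives no rate of
convergence. It would be interesting to find the sharp rate in the uniform norm, for both
$F_m$ and $G_m$.

\noindent\textit{Mathematics Subject Classification.} 35K65, 35R11, 35B50, 35C06.

\medskip

\noindent\textit{Keywords and phrases.} Fractional porous medium equation, Barenblatt
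solutions, mesa limit, torsion function, maximum principle, obstacle problem.

\end{document}
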